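\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}{\mathbb}
\newcommand{\roi}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\AO}{\mathbb A\Omega_{\mathfrak X/\mathcal O}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dotimes}{\otimes^{\mathbb L}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{\'Etale torsion and Nygaard's modifications\\ of the de Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
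\maketitle

\section{Introduction}

Fix a complete, algebraically closed nonarchimedean extension $C$ of $\bb Q_p$, with ring of integers $\roi$ and residue field $k$, and put $W:=W(k)$. On the de Rham--Witt complex of a smooth $k$-scheme $Y$, set $d_z:=F^zd$ for $z\ge0$ and $d_z:=dV^{-z}$ for $z\le0$. Every sequence of integers $n=(n_0,n_1,\dots)$ defines a complex
\[
W\Omega^\bullet_Y(n):=\big[W\roi_Y\xrightarrow{d_{n_0}}W\Omega^1_Y\xrightarrow{d_{n_1}}W\Omega^2_Y\xrightarrow{d_{n_2}}\cdots\big],
\]
which is $W$-linear once its terms are twisted by suitable powers of Frobenius. These modifications are due to N.~Nygaard \cite{Nyg} and T.~Ekedahl \cite[0.2]{Eke}; see also \cite{Yang,Zhang}. We write $H^i(Y,n)$ for their hypercohomology, so that $H^i(Y,0)=H^i_\crys(Y/W)$. If $Y$ is proper, then $H^i(Y,n)$ is a finitely generated $W$-module. Its rank does not depend on $n$, but its torsion does.

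We prove that every one of these modules bounds the \'etale torsion of a lift.

\begin{theorem}\label{main}
Let $\X$ be a proper, smooth, formal $\roi$-scheme with generic fibre $X$, and let $i\ge0$. For every sequence of integers $n$ and every $s\ge1$,
\[
\len_{\bb Z_p}\big(H^i_\et(X,\bb Z_p)_\tors/p^s\big)\le\len_W\big(H^i(\X_k,n)_\tors/p^s\big).
\]
In particular, $H^i_\et(X,\bb Z_p)$ is torsion-free as soon as $H^i(\X_k,n)$ is torsion-free for a single $n$.
\end{theorem}

For $n=0$, the last assertion is the theorem announced by B.~Bhatt, M.~Morrow and P.~Scholze in \cite{BMS15}, and the inequality is their later refinement \cite[Thms.~1.1(ii), 14.5]{BMS18}. K.~\v Cesnavi\v cius and T.~Koshikawa \cite{CK} extended that inequality to semistable reduction. Other work goes in the opposite direction, over a base of finite ramification index $e$. X.~Caruso \cite{Car} and Y.~Min \cite{Min} show that crystalline and \'etale torsion agree if $ie<p-1$, and O.~Gabber and S.~Li \cite{GL} control the former in terms of the latter, $e$ and $i$. To our knowledge, crystalline torsion has remained the best upper bound in arbitrary degree that depends only on the special fibre.

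Theorem \ref{main} is strictly stronger than the case $n=0$. In fact, all values of $(n_0,\dots,n_{N-1})$ are needed, for every $N$:

\begin{theorem}\label{sharp}
Assume $p\ge5$. Let $N\ge1$, let $m_0,\dots,m_{N-1}\in\bb Z$, and let $i\ge N+4$. There is a connected, smooth, projective $\roi$-scheme $\X$ such that $H^i(\X_k,n)$ is torsion-free if and only if $n_a=m_a$ for all $a<N$.
\end{theorem}

Thus the family of bounds cannot be thinned out. We do not claim that its minimum is the best possible bound in terms of $\X_k$.

As a first instance of Theorem \ref{main}, take $n=(-s,0,0,\dots)$, for which $W\Omega^\bullet(n)$ is the kernel of $W\Omega^\bullet\to W_s\roi$. We find that $H^i_\et(X,\bb Z_p)$ is torsion-free if, for some $s$, the map $H^{i-1}_\crys(\X_k/W)\to H^{i-1}(\X_k,W_s\roi)$ is onto and the torsion of $H^i_\crys(\X_k/W)$ injects into $H^i(\X_k,W_s\roi)$.

Optimising over all $n$ gives an explicit bound. To state it, we recall the structure of Hodge--Witt cohomology found by L.~Illusie and M.~Raynaud \cite[I.2.18, II.2--3]{IR}. Inside $H^b(\X_k,W\Omega^a)$, let $Z^{a,b}:=\bigcap_z\ker d_z$ and $B^{a,b}:=\bigcup_z\operatorname{im}d_z$. The \emph{heart} $Z^{a,b}/B^{a,b}$ is finitely generated over $W$. The \emph{domino}
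\[
\mathcal D^{a,b}:=\big[H^b(\X_k,W\Omega^a)/Z^{a,b}\to B^{a+1,b}\big]
\]
is a finite successive extension of elementary dominoes $U_t=\big[k[[V]]\to\prod_{j\ge t}k\,dV^j\big]$, where $t\in\bb Z$ and $dV^j$ means $F^{-j}d$ for $j<0$. We fix such a filtration, and call the integers $t$ which occur the \emph{types} of $\mathcal D^{a,b}$. Put $x^+:=\max(x,0)$.

\begin{corollary}\label{domino}
Let $\X$ be as in Theorem \ref{main}. Let $t_{a,1}\ge t_{a,2}\ge\cdots$ be the types of $\mathcal D^{a,i-a}$, and let $t'_{a,1}\le t'_{a,2}\le\cdots$ be those of $\mathcal D^{a,i-a-1}$. Then
\[
\len H^i_\et(X,\bb Z_p)_\tors\le\sum_{a+b=i}\len\,(Z^{a,b}/B^{a,b})_\tors+\sum_{a,j}(t_{a,j}-t'_{a,j})^+,
\]
where the last sum runs over the $(a,j)$ for which both types are defined.
\end{corollary}

So a domino can contribute to the \'etale torsion only if it is matched with a domino in an adjacent row, however much crystalline torsion it produces. Since $\mathcal D^{a,b}=0$ for $b\le1$ \cite[II.3]{IR}, the last sum vanishes if $i=2$. It also vanishes if $i=3$ and one of $H^2(\X_k,\roi)$, $H^3(\X_k,\roi)$ is zero.

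Theorem \ref{main} also gives an obstruction to lifting. By the results of Caruso and Min, if a proper smooth $Y$ lifts to a base with $ie<p-1$, then the length of $H^i(Y,n)_\tors$ must be minimal at $n=0$.

\section{Strategy of the proof}

We use the notation of \cite{BMS15}: $\Ainf=W(\roi^\flat)$ with its Frobenius $\varphi$, $\mu=[\varepsilon]-1$, and $\xi=\mu/\varphi^{-1}(\mu)$. For $s\ge0$ put
\[
\tilde\xi_s:=\varphi^s(\mu)/\mu=\varphi(\xi)\varphi^2(\xi)\cdots\varphi^s(\xi).
\]
Each $\varphi^s(\xi)$ maps to $p$ in $W$ and to a unit in $W(C^\flat)$.

Let $\X$ be as in Theorem \ref{main}, of relative dimension at most $D$. Only the $n_j$ with $j<D$ matter, so we may choose non-negative integers $r=(r_0,\dots,r_D)$ with
\begin{equation}\label{nr}
n_j=r_j-r_{j+1}\qquad(0\le j<D).
\end{equation}
In Section \ref{construction} we construct a complex $\AO(r)$ of sheaves of $\Ainf$-modules, such that $P:=R\Gamma(\X,\AO(r))$ has the following properties:
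\begin{itemize}
\item[(A1)] $P$ is perfect, and $P\dotimes_{\Ainf}W(C^\flat)\simeq R\Gamma_\et(X,\bb Z_p)\dotimes_{\bb Z_p}W(C^\flat)$;
\item[(A2)] $P\dotimes_{\Ainf}W\simeq R\Gamma(\X_k,W\Omega^\bullet(n))$, up to a Frobenius twist;
\item[(A3)] these two specialisations of $P$ have the same Betti numbers.
\end{itemize}
The theorem then follows by the semicontinuity argument of \cite[\S4]{BMS18}.

\begin{proof}[Proof of Theorem \ref{main}]
Represent $P$ by a bounded complex of finite free modules, and let $M$ be the cokernel of $P^{i-1}\to P^i$. If $R$ is one of the discrete valuation rings $W$ and $W(C^\flat)$, then $M\otimes R\cong H^i(P\otimes R)_\tors\oplus R^\rho$. The integer $\rho$ is determined by the ranks of the $P^j$ and the Betti numbers, so by (A3) it is the same in both cases.

Let $J$ be the zeroth Fitting ideal of $M/p^s$, and let $\lambda$ be the length of $(M/p^s)\otimes W(C^\flat)$. Then $J\subseteq\Ainf\cap p^\lambda W(C^\flat)=p^\lambda\Ainf$. Hence $JW\subseteq p^\lambda W$, which says that $(M/p^s)\otimes W$ has length at least $\lambda$. Subtract $s\rho$ from both lengths and apply (A1) and (A2).
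\end{proof}

\begin{proof}[Proof of Corollary \ref{domino}]
Consider the spectral sequence
\[
E_1^{a,b}=H^b(\X_k,W\Omega^a)\Longrightarrow H^{a+b}(\X_k,n),
\]
whose first differential is $d_{n_a}$. The module $E_2^{a,b}$ is a successive extension of the cokernel of $d_{n_{a-1}}$ on $\mathcal D^{a-1,b}$, the heart $Z^{a,b}/B^{a,b}$, and the kernel of $d_{n_a}$ on $\mathcal D^{a,b}$. On $U_t$ the map $d_z$ sends $V^j$ to $dV^{j-z}$, which is zero if $j-z<t$. So its kernel has length $(t+z)^+$ and its cokernel has length $(-t-z)^+$.

In particular, the ranks of the $E_2^{a,b}$ are independent of $n$. So are those of the abutment, by (A3). The spectral sequence degenerates modulo torsion for $n=0$ \cite[II.3.2]{Ill}, and therefore for all $n$. It follows that $(E_\infty^{a,b})_\tors$ is a subquotient of $(E_2^{a,b})_\tors$. Hence $\len H^i(\X_k,n)_\tors$ is at most the first sum of the corollary plus
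\[
\sum_a\Big(\sum_j(t_{a,j}+n_a)^++\sum_j(-t'_{a,j}-n_a)^+\Big).
\]
Fix $a$, and let $l$ be the number of $j$ with $t_{a,j}>t'_{a,j}$. We can choose $n_a$ such that
\[
\max(t'_{a,l},t_{a,l+1})\le-n_a\le\min(t_{a,l},t'_{a,l+1}),
\]
where undefined terms are omitted. The $a$-th summand is then $\sum_{j\le l}(t_{a,j}-t'_{a,j})$. Now apply Theorem \ref{main} with $s$ large.
\end{proof}

\section{Construction of $\AO(r)$}\label{construction}

The complex $\AO$ of \cite{BMS18} is $L\eta_\mu R\nu_*\bb A_{\mathrm{inf},X}$, where $\nu:X_{\text{\rm pro\'et}}\to\X_{\mathrm{Zar}}$ is the projection. Informally, we replace $\mu$ by $\varphi^{r_j}(\mu)$ at the $j$-th differential. Letting the d\'ecalage vary with the degree goes back to the gauges in P.~Berthelot and A.~Ogus's proof of Mazur's theorem \cite[\S8]{BO}. The modifications in which a single $d$ becomes $dV$ or $dV^s$ already have counterparts in mixed characteristic, namely the Nygaard filtration \cite{BMS19} and its iterates \cite{And}.

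\subsection{D\'ecalage one degree at a time}

Let $M$ be a complex of sheaves of $\Ainf$-modules, concentrated in degrees $[0,D]$, whose terms have no $\tilde\xi_s$-torsion for any $s$. For $r\in\bb Z_{\ge0}^{D+1}$ define a complex $\eta_rM$ by
\[
(\eta_rM)^j:=\{x\in M^j:dx\in\tilde\xi_{r_j}M^{j+1}\},\qquad\text{with differential }x\mapsto dx/\tilde\xi_{r_j}.
\]
This makes sense because $dx/\tilde\xi_{r_j}$ is a cocycle. We have $\mathcal H^0(\eta_rM)=\mathcal H^0(M)$, and $\mathcal H^{j+1}(\eta_rM)$ is the quotient of $\mathcal H^{j+1}(M)$ by its $\tilde\xi_{r_j}$-torsion. So $\eta_r$ preserves quasi-isomorphisms. For the constant sequence $\ul s=(s,\dots,s)$, multiplication by $\tilde\xi_s^{\,j}$ in degree $j$ identifies $\eta_{\ul s}M$ with the usual $L\eta_{\tilde\xi_s}M$.

Let $e_0,\dots,e_D$ be the standard basis of $\bb Z^{D+1}$.

\begin{lemma}\label{moves}
Put $g:=\varphi^{r_j+1}(\xi)$. There are short exact sequences, natural in $M$,
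\begin{gather*}
0\to\eta_rM\xrightarrow{\iota_j^-}\eta_{r+e_j}M\to Q_j^-(r)\to0,\\
0\to\eta_{r+e_j}M\xrightarrow{\iota_j^+}\eta_rM\to Q_j^+(r)\to0.
\end{gather*}
Here $Q_j^-(r)=\tau^{\le j}(\eta_rM/g)$ depends only on $r_0,\dots,r_j$, and $Q_j^+(r)\simeq\tau^{>j}(\eta_rM/g)$ depends only on $r_j,\dots,r_D$.
\end{lemma}

\begin{proof}
The two complexes have the same terms outside degree $j$, and $(\eta_{r+e_j}M)^j$ is the preimage in $(\eta_rM)^j$ of the cocycles of $\eta_rM/g$. Let $\iota_j^-$ be multiplication by $g$ in degrees $\le j$ and the identity in degrees $>j$. Let $\iota_j^+$ be the inclusion in degrees $\le j$ and multiplication by $g$ in degrees $>j$. These are injective maps of complexes. Their cokernels are $\tau^{\le j}(\eta_rM/g)$ and the quotient of $\eta_rM/g$ by this subcomplex, which are concentrated in degrees $\le j$ and $\ge j$ respectively. Finally, $(\eta_rM)^l$ and the differential leaving it involve only $r_l$.
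\end{proof}

\subsection{The case of the de Rham--Witt complex}\label{drw}

Let $Y$ be smooth over $k$, of dimension at most $D$. We regard $W\Omega^\bullet_Y$ as a complex of $\Ainf$-modules, so that $\tilde\xi_s$ acts as $p^s$. Both $p$ and $F$ are injective on it, and $d^{-1}(p^sW\Omega^{j+1}_Y)=F^sW\Omega^j_Y$ \cite[I.3.5, I.3.21]{Ill}. So $F^{r_j}$ is a bijection from $W\Omega_Y^j$ to $(\eta_rW\Omega_Y^\bullet)^j$. If \eqref{nr} holds, then the relations $dF=pFd$ and $FdV=d$ give
\[
p^{-r_j}dF^{r_j}=F^{r_j}d=F^{r_{j+1}}d_{n_j}.
\]
We obtain a natural $\varphi^{r_0}$-semilinear isomorphism
\begin{equation}\label{ident}
W\Omega_Y^\bullet(n)\xrightarrow{\ \sim\ }\eta_rW\Omega_Y^\bullet.
\end{equation}
Take $r=\ul s$, and recall that $W\Omega^\bullet_Y/p\simeq\Omega^\bullet_Y$. The inverse Cartier operator then gives natural $\varphi^{s+1}$-semilinear isomorphisms
\begin{equation}\label{cartier}
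\Omega_Y^j\xrightarrow{\ \sim\ }\mathcal H^j(\eta_{\ul s}W\Omega_Y^\bullet/p).
\end{equation}

\subsection{The final step: perfectness and base change}\label{final}

We need the following results of \cite[Thms.~1.8, 1.10, 1.17, 8.3, 9.2, Prop.~9.17]{BMS18}.
\begin{itemize}
\item[(B1)] $R\Gamma(\X,\AO)$ is a perfect complex whose cohomology groups become free after inverting $p$. After inverting $\mu$ it is $R\Gamma_\et(X,\bb Z_p)\otimes\Ainf[\frac1\mu]$.
\item[(B2)] On small affine opens, $\AO$ is computed by a $q$-de Rham complex. In particular its cohomology sheaves lie in degrees $[0,D]$, and $\mathcal H^0$ has no $\tilde\xi_s$-torsion.
\item[(B3)] The $p$-adic completion of $\AO\dotimes_{\Ainf}W$ is $W\Omega^\bullet_{\X_k}$.
\item[(B4)] The $s$-th power of Frobenius is a $\varphi^s$-semilinear quasi-isomorphism $\AO\simeq L\eta_{\tilde\xi_s}\AO$. Moreover $\mathcal H^j(\AO/\varphi(\xi))\cong\Omega^j_{\X/\roi}$ as modules over $\Ainf/\varphi(\xi)\cong\roi$.
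\end{itemize}

Put $L:=W\Omega^\bullet_{\X_k}$. Represent the morphism $\AO\to L$ of (B3) by a map from a complex of flat sheaves, and truncate this complex to degrees $[0,D]$. By (B2) we obtain a map of complexes $K\to L$, where $K$ represents $\AO$ and its terms have no $\tilde\xi_s$-torsion. We define
\[
\AO(r):=\eta_rK.
\]
The functor $\eta_r$ is not exact, and in general it commutes neither with base change nor with global sections. The key point is therefore the following.

\begin{proposition}\label{key}
For every $r$, the complex $R\Gamma(\X,\eta_rK)$ is perfect over $\Ainf$, and the map $\eta_rK\dotimes_{\Ainf}k\to\eta_rL\dotimes_Wk$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $M\to M'$ be an $\Ainf$-linear map from a complex of sheaves of $\Ainf$-modules to a complex of sheaves of $W$-modules. Call it \emph{good} if $R\Gamma(\X,M)$ is perfect and $M\dotimes_{\Ainf}k\to M'\dotimes_Wk$ is a quasi-isomorphism. In a map of short exact sequences, if two of the components are good then so is the third. We call $r$ good if $\eta_rK\to\eta_rL$ is good, and we call $Q_j^\pm(r)$ good if the map which $K\to L$ induces on it is good.

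We first show that if $\ul s$ is good, then so is $Q_j^-(\ul s)$. Put $g=\varphi^{s+1}(\xi)$. By (B4), the cohomology sheaves of $\eta_{\ul s}K/g$ are the sheaves $\Omega^l_{\X/\roi}$, viewed as modules over $\Ainf/g\cong\roi$. Their cohomology is perfect over $\roi$, hence over $\Ainf$. This proves the perfectness. These sheaves are also flat over $\roi$, so truncation of $\eta_{\ul s}K/g$ commutes with $-\dotimes_{\Ainf/g}k$. Since $\ul s$ is good, we obtain
\[
\tau^{\le j}(\eta_{\ul s}K/g)\dotimes_{\Ainf/g}k\simeq\tau^{\le j}(\eta_{\ul s}L/p).
\]
The left side is $\tau^{\le j}(\eta_{\ul s}K/g)\dotimes_{\Ainf}W$, because $\Ainf/g\dotimes_{\Ainf}W=k$. Applying $-\dotimes_Wk$ proves the claim.

Now we prove that every $r$ is good. We use induction on the largest entry of $r$, and then on the number of times that it occurs. The sequence $\ul0$ is good by (B1) and (B3). Otherwise, let $r_j=s+1$ be a largest entry, and put
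\[
r':=r-e_j,\qquad r'':=(s,\dots,s,r_{j+1},\dots,r_D).
\]
By induction $r'$, $r''$ and $\ul s$ are good. We apply Lemma \ref{moves} three times. First, $Q_j^-(r'')=Q_j^-(\ul s)$ is good, and so $r''+e_j$ is good. Next, since $r''$ and $r''+e_j$ are good, $Q_j^+(r'')$ is good. Finally $Q_j^+(r')=Q_j^+(r'')$, and so $r=r'+e_j$ is good.
\end{proof}

We can now verify (A1)--(A3). By Lemma \ref{moves}, $\eta_rK$ maps to $K$ through a chain of injections whose cokernels are killed by elements $\varphi^s(\xi)$. These are units in $W(C^\flat)$, so (A1) follows from (B1) and the proposition.

In the same way, $\eta_rL$ differs from $L$ by a complex killed by a power of $p$. Hence $R\Gamma(\X,\eta_rL)$ is derived $p$-complete and has the Betti numbers of crystalline cohomology. The $\Ainf$-module $k$ is the filtered colimit of the perfect modules $\Ainf/(p,[x])$, where $x$ runs over the non-zero elements of the maximal ideal of $\roi^\flat$. So $-\dotimes_{\Ainf}k$ commutes with $R\Gamma(\X,-)$ on bounded complexes. By the proposition, the map $P\dotimes_{\Ainf}W\to R\Gamma(\X,\eta_rL)$ is therefore a quasi-isomorphism modulo $p$. Both sides are derived $p$-complete, so it is a quasi-isomorphism. With \eqref{ident} this proves (A2). Finally, (A3) holds because the crystalline and \'etale Betti numbers agree, by the freeness in (B1). The proofs of Theorem \ref{main} and Corollary \ref{domino} are complete.

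\section{Some examples}

We now prove Theorem \ref{sharp}, so we assume that $p\ge5$. As in \cite[\S4]{BMS15}, the extra torsion comes from a map of finite flat group schemes which is an isomorphism only on the generic fibre. An auxiliary group action will reduce the computation of all the $H^i(Y,n)$ to Hodge cohomology. We say that a class in $H^{l-j}(Y,\Omega^j)$ has \emph{degree} $l$ and lies in \emph{column} $j$.

\subsection{A criterion in terms of Hodge cohomology}

Let $Y$ be smooth and projective over $k$, with an action of a finite abelian group $\Delta$ of order prime to $p$ and a $\Delta$-invariant map to a projective space $\bb P$. Take $D\ge\max(\dim Y,\dim\bb P)$. By \emph{reduced} cohomology we mean the cohomology of the cone of pullback from $\bb P$ to $Y$. It decomposes according to the characters $\theta:\Delta\to W^\times$.

Let $\Theta$ be a set of characters which is stable under $\theta\mapsto\theta^p$. Write $\mathsf H^{j,l}$ for the $\Theta$-part of reduced Hodge cohomology in column $j$ and degree $l$. Write $T^l(r)$ for the $\Theta$-part of the reduced cohomology of $\eta_rW\Omega^\bullet$. By \eqref{ident}, $T^l(r)$ depends only on $n$, up to a Frobenius twist.

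\begin{lemma}\label{independent}
Suppose that $\mathsf H^{j,l}=0$ whenever $l\le i$ and $j\notin[a,a']$. Then, for all $r$ and all $l\le i$, the maps $\iota_j^+$ with $j\ge a'$ and the maps $\iota_j^-$ with $j<a$ induce isomorphisms on $T^l$. If $\mathsf H^{j,l}=0$ for all $j$ and all $l\le i$, then $T^l(r)=0$ for all $r$ and all $l\le i$.
\end{lemma}

\begin{proof}
We treat $\iota_j^+$ by descending induction on $j$. It commutes with the maps $\iota^+_{j'}$ for $j'>j$, which induce isomorphisms. So we may change the entries $r_{j'}$ with $j'>j$, and assume that they all equal $r_j$. By Lemma \ref{moves} and \eqref{cartier}, $Q_j^+(r)$ is then a successive extension of Frobenius twists of the $\Omega^{j'}[-j']$ with $j'>j$. The $\Theta$-part of its reduced cohomology vanishes in degrees $\le i$, as required. The proof for $\iota_j^-$ is the same, by ascending induction.

For the last assertion, take $a=a'=0$ to reduce to $r=\ul0$. The $\Theta$-part of reduced de Rham cohomology vanishes in degrees $\le i$. So the finitely generated module $T^l(\ul0)$ is zero modulo $p$, and hence zero.
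\end{proof}

Now suppose that $\Theta$ is a single orbit $\{\chi_u\}_{u\in\bb Z/f}$ of size $f$, with $\chi_{u+1}=\chi_u^p$. We call $u$ the \emph{index}, and denote $\chi_u$-parts by a subscript $u$. Intervals of indices are read modulo $f$.

\begin{lemma}\label{criterion}
Let $a,c\ge0$ and $m\in\bb Z$. Put $w:=|m|$, and assume that $f\ge2w+2$. Put $b:=c$ if $m>0$, and $b:=c-1$ if $m\le0$. Suppose that the groups $\mathsf H^{j,l}$ satisfy the following conditions.
\begin{itemize}
\item[\rm(H1)] In degrees $\le c+1$, only the columns $a$, $a+1$, $a+2$ occur.
\item[\rm(H2)] Column $a$ vanishes in degrees $<c$, but not in degree $c$.
\item[\rm(H3)] In degrees $\le b+1$, only indices in $[0,w]$ occur. In these degrees, columns $a$ and $a+2$ involve only the indices $0$ and $w$ respectively if $m>0$, and only $w$ and $0$ respectively if $m\le0$.
\end{itemize}
If $n_a=m$, then $T^c(r)$ and $T^{c+1}(r)$ are torsion-free. If $n_a>m$, then $T^c(r)$ has non-zero torsion. If $n_a<m$, then $T^{c+1}(r)$ has non-zero torsion.
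\end{lemma}

\begin{proof}
Let $l\le c+1$. By (H1) and Lemma \ref{independent}, $T^l(r)$ depends only on $(x,y):=(r_a,r_{a+1})$, and we write it as $T^l(x,y)$. Apply $\iota_a^-$ and $\iota_{a+1}^+$ at $r=(x,\dots,x,y,\dots,y)$. Using \eqref{cartier} and (H1), we obtain exact sequences
\begin{gather}
\mathsf H^{a,l-1}_{u-x-1}\to T^l(x,y)_u\to T^l(x+1,y)_u\to\mathsf H^{a,l}_{u-x-1},\label{seqx}\\
\mathsf H^{a+2,l-1}_{u-y-1}\to T^l(x,y+1)_u\to T^l(x,y)_u\to\mathsf H^{a+2,l}_{u-y-1},\label{seqy}
\end{gather}
which join into long exact sequences in this range of $l$.

The $\chi_u$-part of de Rham cohomology is computed from Hodge cohomology of index $u$ by the Hodge spectral sequence. It is also computed from Hodge cohomology of index $u-1$ by the conjugate spectral sequence. If $u\notin[1,w]$, then one of these two indices lies outside $[0,w]$. So (H3) gives
\begin{equation}\label{crysvan}
T^l(0,0)_u=0\ \text{ for }l\le b+1,\qquad T^{b+2}(\ul0)_u\text{ is torsion-free}\qquad(u\notin[1,w]).
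\end{equation}

Suppose that $n_a=m$. We may take $(x,y)=(w,0)$ if $m>0$, and $(x,y)=(0,w)$ if $m\le0$. This pair is joined to $(0,0)$ by $w$ steps of one of the two sequences, and to $(w,w)$ by $w$ steps of the other. In both cases the Hodge groups which appear have the indices $u-w,\dots,u-1$. By (H3), in degrees $\le b+1$ only the index $0$ can contribute on the way to $(0,0)$, and only the index $w$ can contribute on the way to $(w,w)$.

If $u\notin[1,w]$, then the index $0$ does not appear, and we compare $T^l(x,y)_u$ with $T^l(0,0)_u$. If $u\in[1,w]$, then the index $w$ does not appear, and we compare it with $T^l(w,w)_u\cong T^l(0,0)_{u-w}$; note that $u-w\notin[1,w]$. For $m>0$ the comparison map is an isomorphism in degrees $l\le b+1=c+1$. For $m\le0$ it is an injection out of $T^l(x,y)_u$ in degrees $l\le b+2=c+1$. In either case \eqref{crysvan} shows that $T^c(x,y)=0$ and that $T^{c+1}(x,y)$ is torsion-free.

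Finally, write $T^l\langle z\rangle$ for $T^l(x,y)$ with $x-y=z$, ignoring Frobenius twists. By \eqref{seqx} and (H2) there are exact sequences
\[
0\to T^c\langle z\rangle\to T^c\langle z+1\rangle\to\mathsf H^{a,c}\to T^{c+1}\langle z\rangle,
\]
in which $\mathsf H^{a,c}$ is a non-zero $k$-vector space. Taking $z=m$ gives $T^c\langle m+1\rangle\cong\mathsf H^{a,c}$, and this embeds in $T^c\langle z\rangle$ for all $z>m$. If $z<m$, then $T^c\langle z+1\rangle\subseteq T^c\langle m\rangle=0$, and so $\mathsf H^{a,c}$ embeds in $T^{c+1}\langle z\rangle$.
\end{proof}

\subsection{Some finite flat group schemes}

Let $\bb F\subset k$ be the field with $p^f$ elements and let $\Gamma:=\bb F^\times$. The characters $\chi_u(\lambda):=[\lambda]^{p^u}$, for $u\in\bb Z/f$, are called \emph{fundamental}. A product of $t\ge1$ fundamental characters can be trivial only if $t\ge f$, as one sees by carrying digits in base $p$. It can be fundamental only if $t\equiv1\bmod(p-1)$, as one sees by restricting to $\bb F_p^\times$. Since $p\ge5$, a product of two or three fundamental characters is never fundamental.

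For the Hodge cohomology of stacks we refer to \cite{ABM}. Let $G$ be a finite commutative group scheme over $k$, with co-Lie complex $\ell_G$ and Cartier dual $G^\vee$. The cotangent complex of the group stack $BG$ is the constant complex $\ell_G[-1]$. The ring $H^*(BG,\roi)$ is the Ext-algebra of the local ring of $G^\vee$ at the origin, which is a tensor product of truncated polynomial algebras. It follows that the Hodge cohomology of $BG$ is the free graded-commutative algebra on the sum $\mathsf P(G)$ of the following four spaces:
\[
\begin{array}{c|cc}
&\text{degree }1&\text{degree }2\\\hline
\text{column }0&\operatorname{Hom}(G,\bb G_a)=H^0(\ell_{G^\vee})^*&\operatorname{Ext}^1(G,\bb G_a)=H^{-1}(\ell_{G^\vee})^*\\
\text{column }1&H^{-1}(\ell_G)&H^0(\ell_G)
\end{array}
\]
The identifications in the first row are Grothendieck's formula \cite[II.14]{MM}; compare \cite[\S4]{ABM} for $G=\mu_p$ and $G=\alpha_p$. The functor $\mathsf P$ is additive.

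We also use Raynaud's $\bb F$-vector space schemes \cite[\S1.4--1.5]{Ray}. Normalise the valuation of $C$ by $v(p)=1$. Given $\delta_u\in\roi$ with $v(\delta_u)\le1$ for $u\in\bb Z/f$, there is such a scheme
\[
G(\delta)=\operatorname{Spec}\roi[x_u:u\in\bb Z/f]/(x_{u-1}^p-\delta_ux_u),
\]
where $\Gamma$ acts on $x_u$ through $\chi_u$. Its Cartier dual has the same form, with parameters of valuation $1-v(\delta_u)$. If all these dual parameters vanish in $k$, then the $x_u$ are primitive on the special fibre. Elements $\gamma_u\in\roi$ with $\gamma_{u-1}^p\delta_u=\delta'_u\gamma_u$ define an $\bb F$-linear homomorphism $G(\delta)\to G(\delta')$ by $x'_u\mapsto\gamma_ux_u$.

A \emph{block} is a finite flat group scheme $G$ over $\roi$ with an action of $\Gamma$, such that in the Hodge cohomology of $BG_k$ the trivial character occurs only in degree $0$ and in degrees $\ge f$, and only fundamental characters occur in degree $1$. We need two kinds of block.

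\begin{example}\label{typeI}
For a function $\epsilon:\bb Z/f\to\{0,1\}$, let $G_\epsilon:=G(\delta)$ with $\delta_u=p^{\epsilon(u)}$. The $\chi_u$-part of the co-Lie complex of its special fibre is $[k\xrightarrow{\delta_u}k]$, and similarly for the dual. So $\mathsf P(G_{\epsilon,k})$ involves only fundamental characters, and its $\chi_u$-part lies in column $\epsilon(u)$, with one class in each of the degrees $1$ and $2$. Hence $G_\epsilon$ is a block. In degrees $\le3$, these two classes span the $\chi_u$-part of the Hodge cohomology.
\end{example}

\begin{lemma}\label{typeII}
For integers $\alpha<\beta<\alpha+f$ there is a block $G_{[\alpha,\beta]}$ for which the $\chi_u$-part of the Hodge cohomology has the following properties.
\begin{itemize}
\item[\rm(i)] In degrees $\le3$, it lies in columns $0$ and $1$.
\item[\rm(ii)] In degrees $\le2$, it vanishes unless $u\in[\alpha,\beta]$, and column $1$ vanishes unless $u\in\{\alpha,\beta\}$.
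\item[\rm(iii)] In degree $1$, column $0$ is non-zero exactly for $u\in[\alpha,\beta-1]$, and column $1$ exactly for $u=\beta$. In degree $2$, column $0$ is non-zero for $u=\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
After shifting the indices we may assume that $\alpha=0$. Choose $\varpi\in\roi$ with $0<(p^\beta+1)v(\varpi)<1$. Put
\[
\delta_0=\varpi^2,\qquad\delta'_0=\varpi,\qquad\delta_\beta=\varpi,\qquad\delta'_\beta=\varpi^{p^\beta+1},
\]
and $\delta_u=\delta'_u=1$ for the other indices. Put $\gamma_u=\varpi^{p^u}$ for $0\le u<\beta$, and $\gamma_u=1$ for $\beta\le u<f$. This defines a homomorphism $\psi:G\to G'$, where $G:=G(\delta)$ and $G':=G(\delta')$. Both special fibres are $\alpha_{p^\beta}\times\alpha_{p^{f-\beta}}$, with coordinates $x_0$ and $x_\beta$, and $\psi_k=0\times\mathrm{id}$.

Let $U\cong\bb F\rtimes\bb F^\times$ be the constant group of the automorphisms
\[
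(g,g')\longmapsto(\lambda g,\ g'+z\psi(g)),\qquad\lambda\in\bb F^\times,\ z\in\bb F,
\]
of $G\times G'$. We set $G_{[0,\beta]}:=(G\times G')\rtimes U$, where $\Gamma$ acts by scalars on $G\times G'$ and trivially on $U$. In each column, the Hochschild--Serre spectral sequence computes its Hodge cohomology from the cohomology of $U$ with coefficients in the free algebra on $\mathsf P(G_k)\oplus\mathsf P(G'_k)$. Example \ref{typeI} with $\epsilon=0$ shows that $H^s(U,k)=H^s(\bb F,k)^{\bb F^\times}$ vanishes for $0<s<f$. So $G_{[0,\beta]}$ is a block. In degrees $\le3$, only the coefficients $\mathsf P(G_k)_u\oplus\mathsf P(G'_k)_u$ contribute to the $\chi_u$-part. This proves (i).

As a $U$-module, this space of coefficients is
\[
\mathsf P(\alpha_{p^\beta})_u\otimes(k_u\oplus k)\ \oplus\ \mathsf P(\alpha_{p^{f-\beta}})_u\otimes E_u.
\]
Here $k_u$ is the line on which $(\lambda,z)$ acts by $\lambda^{p^u}$, and $E_u$ is the non-split extension $0\to k_u\to E_u\to k\to0$ given by $z\mapsto z^{p^u}$. Clearly $H^0(U,E_u)=0$. The group $H^1(U,k_u)=\operatorname{Hom}(\bb F,k_u)^{\bb F^\times}$ has dimension at most one, so it is spanned by the class of $E_u$. As $H^1(U,k)=0$, we get $H^1(U,E_u)=0$. So the second summand contributes only in degrees $\ge3$.

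In degree $1$, the first summand contributes only the degree $1$ part of $\mathsf P(\alpha_{p^\beta})_u\otimes k$. All of $\mathsf P(\alpha_{p^\beta})_u\otimes k$ survives, because $\alpha_{p^\beta}\subset G'_k$ is a direct factor of the special fibre of $G_{[0,\beta]}$. It remains to list the indices in $\mathsf P(\alpha_{p^\beta})$. In column $0$ and degree $1$ we have the homomorphisms $x_0^{p^u}$, with indices $0,\dots,\beta-1$. In column $0$ and degree $2$ we have their Witt vector cocycles, with indices $1,\dots,\beta$. In column $1$ we have the equation $x_0^{p^\beta}$, of degree $1$ and index $\beta$, and the form $dx_0$, of degree $2$ and index $0$. This proves (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Put $f:=i+2+2\max_a|m_a|$. For each of the $2N$ pairs $(a,c)$ with $0\le a<N$ and $c\in\{i-1,i\}$, we construct a group scheme $\mathcal G_{a,c}$ with an action of $\Gamma$. Let $m=m_a$, and define $w$ and $b$ as in Lemma \ref{criterion}. Then $b\ge i-2\ge a+2$. Choose $b$ blocks $G_1,\dots,G_b$, of which the first two are as follows:
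\begin{itemize}
\item if $m>0$, then $G_1=G_{[0,w]}$ and $G_2=G_\epsilon$, where $\epsilon$ vanishes exactly at $0$;
\item if $m<0$, then $G_1=G_{[0,w]}$ and $G_2=G_\epsilon$, where $\epsilon$ vanishes exactly at $w$;
\item if $m=0$, then $G_1=G_{[0,1]}$ and $G_2=G_{[-1,0]}$.
\end{itemize}
The other blocks are of the form $G_\epsilon$ with $\epsilon$ constant, and exactly $a$ of them have $\epsilon=1$. Let $\Gamma_0$ be the kernel of the product map $\Gamma^b\to\Gamma$, and put
\[
\mathcal G_{a,c}:=(G_1\times\dots\times G_b)\rtimes\Gamma_0,
\]
with $\Gamma$ acting through $G_1$. By the K\"unneth formula, the $\theta$-part of the Hodge cohomology of $B\mathcal G_{a,c,k}$ is the tensor product of the $\theta$-parts for the $b$ blocks. So fundamental characters occur only in degrees $\ge b$, the other non-trivial characters only in degrees $\ge2b$, and the trivial character only in degree $0$ and in degrees $\ge f$.

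Let $\mathcal G:=\prod_{a,c}\mathcal G_{a,c}$, with its action of $\Delta:=\Gamma^{2N}$. We apply the Godeaux--Serre construction over $\roi$, as in \cite[\S2.2]{BMS18}, to $\mathcal G\rtimes\Delta$. It gives a linear representation $E$ and an invariant complete intersection $Z\subset\bb P(E)$ of relative dimension $i+2$, on which the action is free and whose quotient is smooth and projective over $\roi$. Put $\X:=Z/\mathcal G$ and $Y:=\X_k$. Then $\X$ is connected, and it is smooth and projective because it is an \'etale $\Delta$-cover of that quotient. The bundle $\roi(1)$ descends to an ample bundle on $\X/\Delta$. A very ample power of exponent prime to $p$ gives an invariant map $Y\to\bb P$, whose hyperplane class we call $h$.

By the weak Lefschetz theorem of B.~Antieau, Bhatt and A.~Mathew \cite[\S5 and proof of Thm.~1.2]{ABM}, the map $Y\to[\bb P(E)/\mathcal G]_k$ induces an isomorphism on Hodge cohomology in degrees $\le i+1$. By the projective bundle formula, the Hodge cohomology of $Y$ in these degrees is that of $B\mathcal G_k$ tensored with $k[h]$, compatibly with $\Delta$. The class $h$ is invariant, has degree $2$, and lies in column $1$.

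Let $\Theta_{a,c}$ be the set of characters of $\Delta$ which are fundamental on the factor $(a,c)$ and trivial on the others. We check (H1)--(H3) for it. In degrees $\le i+1$, its part of the Hodge cohomology is spanned by products of a power of $h$ with one class of positive degree from each of $G_1,\dots,G_b$, all of the same index.
\begin{itemize}
\item In degrees $\le b+1$, the class $h$ does not appear and each factor has degree $\le2$. The blocks $G_3,\dots,G_b$ shift the column by $a$. So (H3) follows from Example \ref{typeI} and Lemma \ref{typeII}(ii).
\item If $m>0$, then by Lemma \ref{typeII}(iii) column $a$ is non-zero in the lowest degree $b=c$, at the index $0$. If $m\le0$, the same statement shows that degree $b$ lies entirely in column $a+1$, and that column $a$ is non-zero in degree $b+1=c$, at the index $w$. This is (H2).
\item In degrees $\le b+2$, a product not involving $h$ has all its factors of degree $\le3$. By Example \ref{typeI} and Lemma \ref{typeII}(i), it lies in column $a$, $a+1$ or $a+2$. A product involving $h$ has degree $\le c+1$ only if $m\le0$ and it is $h$ times a class of degree $b$. It then lies in column $a+2$. This is (H1).
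\end{itemize}

A non-trivial character of $\Delta$ which lies in no $\Theta_{a,c}$ occurs only in degrees $\ge2(i-2)>i$. The trivial character does not occur in reduced Hodge cohomology in degrees $\le i$. By Lemma \ref{independent}, all these characters together contribute exactly $H^i(\bb P,n)$ to $H^i(Y,n)$. This module is torsion-free, because $H^l(\bb P,W\Omega^j)$ is free for $l=j$ and zero otherwise.

Hence the torsion of $H^i(Y,n)$ is the sum of the torsion of its $\Theta_{a,c}$-parts, to which Lemma \ref{criterion} applies. If $n_a=m_a$, then the parts for $(a,i)$ and $(a,i-1)$ are both torsion-free. If $n_a>m_a$, then the first has non-zero torsion, and if $n_a<m_a$, then the second has non-zero torsion. This proves the theorem.\qed

\end{document}
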